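\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname{avg}}
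\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Unique continuation for the thin obstacle problem]{Unique continuation for the thin obstacle problem with H\"older coefficients and in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a doubling inequality for the thin obstacle problem with $C^{0,\alpha}$ coefficients whose gradient is bounded by $M|x_n|^{\alpha-1}$, for any $0<\alpha<1$. This class contains the Signorini problem in $C^{1,\alpha}$ domains. There the frequency is therefore finite at every free boundary point, and the whole free boundary has codimension at least two. In $C^1$ domains, and in Lipschitz domains with a small constant, we show that the free boundary has zero surface measure. The same proofs give boundary unique continuation for the Neumann problem in these domains, in all dimensions. The main tool is an almost monotonicity property of the doubling index that uses the boundary condition only through the inequality $u\,\partial_\nu u\le 0$.
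\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{The thin obstacle problem with rough data}
Let $B_1$ be the unit ball in $\R^n$, $n\ge2$, let $\Pi=\{x_n=0\}$ be the \emph{thin space}, and put $B_1'=B_1\cap\Pi$. Fix $0<\al<1$, $M\ge1$, and a symmetric matrix $A(x)$ with
\begin{equation}\label{eq:A1}
M^{-1}I\le A\le MI,\qquad \|A\|_{C^{0,\al}(B_1)}\le M.
\end{equation}
A function $U\in W^{1,2}(B_1)$ solves the \emph{thin obstacle problem}, or \emph{$A$-Signorini problem}, if it minimizes
$$
\int_{B_1}\langle A\D V,\D V\rangle
$$
among the functions $V$ that equal $U$ on $\pa B_1$ and are nonnegative on $B_1'$. Its \emph{free boundary} is
$$
\Gamma(U)=\pa_\Pi\{x\in B_1':U(x)>0\}\cap B_1 .
$$

In the original, one-sided form of the problem, the energy is integrated over $\Om\cap B_1$ for a domain $\Om$, and the sign constraint is imposed on $\pa\Om\cap B_1$. The minimizer satisfies, in the weak sense, $\dv(A\D u)=0$ in $\Om\cap B_1$ and
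\begin{equation}\label{eq:S}
u\ge0,\quad \langle A\D u,\nu\rangle\ge0,\quad u\,\langle A\D u,\nu\rangle=0\qquad\text{on }\pa\Om\cap B_1,
\end{equation}
where $\nu$ is the outer normal. The free boundary $\Gamma(u)$ is now the relative boundary of $\{u>0\}$ in $\pa\Om\cap B_1$. Without the constraint one gets the Neumann condition
\begin{equation}\label{eq:N}
\langle A\D u,\nu\rangle=0\qquad\text{on }\pa\Om\cap B_1 .
\end{equation}
Flattening a $C^{1,\al}$ boundary turns even the Laplacian into an operator with coefficients as in \eqref{eq:A1}. This is a principal reason to study such coefficients.

\subsection{Points of infinite order}
For $A\equiv I$, Almgren's monotonicity formula gives each free boundary point a finite vanishing order, its \emph{frequency}. The study of the regular set \cite{ACS08}, of the singular set \cite{GP09}, and of the whole free boundary \cite{FS18} starts from this fact. See \cite{FrSa,FR26} for recent work on the frequencies that can occur. The theory extends to Lipschitz coefficients \cite{GSVG14} and to coefficients in $W^{1,p}$, $p>n$ \cite{KRS16,AF}.

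For H\"older coefficients, the regular set was studied by R\"uland and Shi \cite{RS17}. Jeon, Petrosyan and Smit Vega Garcia \cite{JPS}, building on \cite{JP21}, treated all $0<\al<1$ and all almost minimizers. Their frequency is truncated at a level $\kappa_0$, and is monotone only on a range of radii that shrinks as $\kappa_0$ grows. Their results thus describe the points of finite order. They leave open whether there are points of infinite order, and whether the free boundary can have positive measure in the thin space.

These are questions of unique continuation from the boundary, since both Cauchy data vanish on the free boundary. With no boundary condition, a nonzero harmonic function in a half-space of $\R^n$, $n\geq3$, can vanish with its gradient on a boundary set of positive measure \cite{BW90}. Under the Dirichlet condition this was excluded in $C^{1,1}$ domains \cite{Lin91}, convex domains \cite{AEK95}, and $C^{1,\al}$ and Dini domains \cite{AE97,KN98}. Tolsa \cite{Tol23} excluded it in Lipschitz domains with a small constant; see also \cite{Gal23,LMNN21}. Below $C^{1,1}$, these proofs rely on the sign of a boundary term in the Rellich identity, and that sign is lost on any part of the boundary where $u\ne0$. For the Neumann condition, boundary doubling is known in $C^{1,1}$ domains \cite{AE97} and in planar $C^{1,\al}$ domains \cite{CZZ}. The theory for $W^{1,p}$ coefficients reaches $C^{1,\al}$ domains only if $\al>1-1/n$. To our knowledge, the remaining cases have been open for both \eqref{eq:S} and \eqref{eq:N}.

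\subsection{Main results}
In addition to \eqref{eq:A1}, we assume that $A$ is locally Lipschitz in $B_1\setminus\Pi$, with
\begin{equation}\label{eq:A2}
|\D A(x)|\le M|x_n|^{\al-1}.
\end{equation}
This puts no restriction on the coefficients on the thin space: any elliptic $C^{0,\al}$ matrix on $\Pi$ has such an extension, obtained by mollifying at scale $|x_n|$. It is also the condition produced by flattening a $C^{1,\al}$ boundary (Appendix~\ref{app}).

For $x_0\in B_1'$, let $E_r(x_0)=x_0+A^{1/2}(x_0)B_r$, and define the \emph{doubling index}
$$
\cN(r,U,x_0):=\log_4\frac{\int_{E_{2r}(x_0)}U^2}{\int_{E_r(x_0)}U^2}.
$$

\begin{maintheorem}[Doubling inequality]\label{mthm:I}
Let $A$ satisfy \eqref{eq:A1} and \eqref{eq:A2}. Let $U\not\equiv0$ solve either the $A$-Signorini problem or the equation $\dv(A\D U)=0$ in $B_1$. There are $r_0,C>0$, depending only on $n$, $\al$, $M$, such that
$$
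\cN(r,U,x_0)\le C\bigl(1+\cN(R,U,x_0)\bigr)<\infty
$$
for all $x_0\in\overline{B'_{1/2}}$ and $0<r\le R\le r_0$. In particular, $U$ does not vanish to infinite order at any such point.
\end{maintheorem}

The theorem is false under \eqref{eq:A1} alone, at least for the equation. Indeed, Miller \cite{Mil74} constructed a nonzero solution in $\R^3$, with H\"older coefficients, that vanishes in a half-space, and one can add a dummy variable $x_4$.

To pass to the free boundary we use the setting of \cite{JPS}. Choose a matrix $\mathfrak a_{x_0}$ with $\mathfrak a_{x_0}\mathfrak a_{x_0}^{T}=A(x_0)$ and $\mathfrak a_{x_0}\Pi=\Pi$. Put $u_{x_0}(x)=U(x_0+\mathfrak a_{x_0}x)$, and let $u_{x_0}^*$ be the even part of $u_{x_0}$ in $x_n$. The solution is \emph{$A$-quasisymmetric} if, for some constant $Q$,
\begin{equation}\label{eq:Q}
\int_{B_r}|\D u_{x_0}|^2\le Q\int_{B_r}|\D u^*_{x_0}|^2\qquad\text{whenever }x_0\in B_1',\ E_r(x_0)\Subset B_1 .
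\end{equation}
This holds if $U$ is even in $x_n$ and $A e_n$ is parallel to $e_n$ on $\Pi$. For such solutions, \cite[Section~7]{JPS} defines the frequency $\kappa(x_0)\le\kappa_0$ at each $x_0\in\Gamma(U)$. It is the limit at $0$ of the truncated Almgren frequency of $u_{x_0}^*$, and it does not depend on $\kappa_0$ once it is less than $\kappa_0$. The \emph{singular set} $\Sigma(U)$ consists of the free boundary points at which $\{U=0\}$ has density zero in $\Pi$.

\begin{maintheorem}[Structure of the free boundary]\label{mthm:II}
Let $A$ satisfy \eqref{eq:A1} and \eqref{eq:A2}, and let $U\not\equiv0$ be an $A$-quasisymmetric solution of the $A$-Signorini problem in $B_1$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is $\bar\kappa<\infty$ such that $\kappa(x_0)<\bar\kappa$ on $\Gamma(U)\cap B'_{1/2}$, for every choice of $\kappa_0>\bar\kappa$;
\item the whole set $\Sigma(U)\cap B'_{1/2}$ is contained in countably many $C^{1,\log}$ manifolds of dimension at most $n-2$;
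\item $\Gamma(U)\cap B'_{1/2}$ has Hausdorff dimension at most $n-2$.
\end{enumerate}
\end{maintheorem}

For the one-sided problems no symmetry assumption is needed.

\begin{maintheorem}[$C^{1,\al}$ domains]\label{mthm:III}
Let $\Om$ be a $C^{1,\al}$ domain, $0<\al<1$, with $\Om\cap B_1$ connected, and let $A$ be symmetric, uniformly elliptic and Lipschitz. Let $u\not\equiv0$ solve $\dv(A\D u)=0$ in $\Om\cap B_1$ with the Signorini condition \eqref{eq:S} or the Neumann condition \eqref{eq:N}. Then there are $C,r_0>0$, depending on $u$, $\Om$, $A$, such that
$$
\int_{\Om\cap B_{2r}(x_0)}u^2\le C\int_{\Om\cap B_r(x_0)}u^2\qquad\text{for }x_0\in\pa\Om\cap B_{1/2},\ 0<r\le r_0 .
$$
In the Signorini case, $\Gamma(u)$ has Hausdorff dimension at most $n-2$. In the Neumann case, so does $\{u=0\}\cap\pa\Om\cap B_1$.
\end{maintheorem}

Our last result is the counterpart of Tolsa's theorem for these boundary conditions. Here the flattened coefficients are merely bounded and measurable on the thin space.

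\begin{maintheorem}[$C^1$ and flat Lipschitz domains]\label{mthm:IV}
There are $\om_0,\delta_0>0$, depending only on $n$, with the following property. Let $\Om=\{x_n>\gamma(x')\}$, where $\gamma(0)=0$ and $\gamma$ has Lipschitz constant at most $\om_0$. Let $u\not\equiv0$ be harmonic in $\Om\cap B_1$ and satisfy \eqref{eq:S} or \eqref{eq:N} with $A=I$. Put $Z=\Gamma(u)$ in the first case and $Z=\{u=0\}\cap\pa\Om$ in the second. Then $Z\cap B_{1/2}$ has upper Minkowski dimension at most $n-1-\delta_0$.
\end{maintheorem}

In particular, $Z$ has zero surface measure in every $C^1$ domain. We do not treat Lipschitz domains with a large constant, or general almost minimizers.

All four theorems rest on Proposition~\ref{prop:mono}. It says that a large doubling index can grow only by a factor close to $1$ when the radius is halved. We prove it by a Carleman estimate whose weight increases slightly from the boundary into the domain. For smooth boundaries, weights with this sign go back to Lebeau and Robbiano \cite{LR97} for the Neumann condition, and were used in \cite{CR14} for mixed conditions. The new point is a way to avoid all integration by parts on the rough boundary. We cut the solution off at distance $1/\tau$ from the boundary, where $\tau$ is the Carleman parameter. The error is absorbed because, under the condition $u\,\pa_\nu u\le0$, a solution cannot decay exponentially away from the boundary. This last fact involves only a bounded number of wavelengths, so it survives small \emph{measurable} perturbations of the coefficients.

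\subsubsection{Proofs of Theorems~\ref{mthm:I}--\ref{mthm:IV}}
Sections~\ref{sec:diss}--\ref{sec:carleman} are devoted to Proposition~\ref{prop:mono}. After that:
\begin{enumerate}[label=$\circ$,leftmargin=*,labelindent=\parindent]
\item Theorem~\ref{mthm:I} is proved in Section~\ref{sec:doubling}. The proposition controls the doubling index down to the scale where the monotonicity argument of \cite{JP21,JPS} takes over.
\item Theorems~\ref{mthm:II} and \ref{mthm:III} are proved in Section~\ref{sec:fb}.
\item Theorem~\ref{mthm:IV} is proved in Section~\ref{sec:lip}, by combining the proposition with the combinatorial method of \cite{LMNN21,Tol23}.
\end{enumerate}

\subsection{Notation}
We write $x=(x',x_n)$, and $B_r^\pm=B_r\cap\{\pm x_n>0\}$. The inner product is written $\xi\cdot\eta$ or $\langle\xi,\eta\rangle$, and $\|\cdot\|$ is the $L^2$ norm. The letters $C,c$ denote positive constants. They depend only on $n$ and $\al$ in Sections~\ref{sec:diss}--\ref{sec:carleman}, and also on $M$ in Section~\ref{sec:doubling}. Solutions of \eqref{eq:S} and \eqref{eq:N} in Lipschitz domains are continuous up to the boundary, by the De Giorgi--Nash--Moser theory. By \cite{AKS62}, a solution of an elliptic equation with locally Lipschitz coefficients in a connected open set is identically zero if it vanishes in a ball.

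\section{Dissipative solutions}\label{sec:diss}

In this section we introduce a class of solutions that contains all the problems above, state the main estimate for it, and define the weight used in its proof.

Let $\Om=\{x_n>\gamma(x')\}$, where $\gamma(0)=0$ and $\gamma$ has Lipschitz constant at most a small number $\om$. With $\varrho_y$ a standard mollifier of radius $y$, put
\begin{equation}\label{eq:Phi}
\Phi(x',y)=\bigl(x',\,y+(\varrho_y*\gamma)(x')\bigr),\qquad y\ge0 .
\end{equation}
This is a bi-Lipschitz map of $\overline{\R^n_+}$ onto $\overline\Om$. It is smooth for $y>0$, with $|D\Phi-I|\le C\om$ and $|D^k\Phi|\le C\om y^{1-k}$ for $k=2,3$. The last component $d$ of $\Phi^{-1}$ is a regularized distance to $\pa\Om$. In $\Om\cap B_2$ it satisfies
\begin{equation}\label{eq:d}
|d-x_n|+|\D d-e_n|+d\,|D^2d|+d^2|D^3d|\le C\om .
\end{equation}

\begin{definition}[Dissipative solutions]\label{def:diss}
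Let $\Om$ be as above and $J\in\{1,2\}$. We call $u=(u^1,\dots,u^J)\in W^{1,2}(\Om\cap B_2)$ an \emph{$\om$-solution} if the following two conditions hold. First, $\dv(A^j\D u^j)=0$ in $\Om\cap B_2$, where the matrices $A^j$ are symmetric and locally Lipschitz, with
$$
|A^j-I|\le\om,\qquad|\D A^j|\le\om\, d^{\al-1}.
$$
Second,
\begin{equation}\label{eq:diss}
\sum_j\int_{\Om}\langle A^j\D u^j,\D(\eta u^j)\rangle\le0
\end{equation}
for every Lipschitz function $\eta\ge0$ with compact support in $\overline\Om\cap B_2$.
\end{definition}

\begin{example}\label{ex:diss}
Solutions of \eqref{eq:S} and \eqref{eq:N} satisfy \eqref{eq:diss} with $J=1$ and with equality, because $(1\pm t\eta)u$ are competitors for small $t$. If $U$ is as in Theorem~\ref{mthm:I}, the same holds with $\gamma=0$, $J=2$ and $u=(U(x',x_n),U(x',-x_n))$. Condition \eqref{eq:diss} also covers mixed Dirichlet--Neumann conditions with an arbitrary Dirichlet set, and differences of two solutions of \eqref{eq:S}.
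\end{example}

Taking $\eta=\zeta^2$ in \eqref{eq:diss} gives Caccioppoli's inequality up to the boundary,
\begin{equation}\label{eq:cacc}
\int_\Om\zeta^2|\D u|^2\le C\int_\Om|\D\zeta|^2|u|^2 .
\end{equation}
We put
$$
\sfm(r)=\int_{\Om\cap B_r}|u|^2,\qquad\cN(r)=\log_4\frac{\sfm(2r)}{\sfm(r)} .
$$

\begin{proposition}[Almost monotonicity of the doubling index]\label{prop:mono}
There are $h_0,C_0>0$, depending only on $n$ and $\al$, such that the following holds. If $0<h\le h_0$ and $u$ is an $\om$-solution with $\om\le h^8$ and $\sfm(1)>0$, then
$$
\cN(1/2)\le(1+C_0h)\max\bigl\{\cN(1),\,h^{-15/\al}\bigr\}.
$$
\end{proposition}

Until the end of Section~\ref{sec:carleman} we assume
\begin{equation}\label{eq:par}
0<h\le h_0,\qquad\om\le h^8,\qquad\tau\ge h^{-15/\al},
\end{equation}
and we decrease $h_0$ whenever needed. We work in the increasing family of shells
$$
\cA_k=\Om\cap\bigl\{\tfrac12-kh<|x|<2-(5-k)h\bigr\},\qquad k=0,\dots,5,
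$$
with the weight
\begin{equation}\label{eq:weight}
\phi=g+h^2d^{1+\al},\qquad g=-\log\rho+h\rho,\qquad\rho=|x-he_n| .
\end{equation}
In $\cA_5$ we have $1/4\le\rho\le3$, $d\le3$, and
\begin{equation}\label{eq:phi}
\bigl|\phi+\log|x|\bigr|\le Ch,\qquad|\D\phi|\le C,\qquad|D^2\phi|+d\,|D^3\phi|\le Cd^{\al-1}.
\end{equation}
If $d\le h/4$, then $x_n\le h/2$, and so $\pa_ng=(\rho^{-1}-h)(h-x_n)/\rho\ge ch$. By \eqref{eq:d} and \eqref{eq:par} it follows that
\begin{equation}\label{eq:trans}
\pa_n\phi\ge ch,\quad\D\phi\cdot\D d\ge ch,\quad\langle A^j\D\phi,\D d\rangle\ge ch\qquad\text{in }\cA_5\cap\{d\le h/4\}.
\end{equation}
Finally, set $\cE=\tau^2|u|^2+|\D u|^2$. Let $\chi$ be a Lipschitz cutoff with $0\le\chi\le1$ and $|\D\chi|\le C\tau$, supported in the closure of $\cA_5$ and away from $\pa B_2$. Then \eqref{eq:cacc} with $\zeta=\chi e^{\tau\phi}$ gives
\begin{equation}\label{eq:wcacc}
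\int_\Om\chi^2e^{2\tau\phi}\cE\le C\tau^2\int_{\Om\cap\supp\chi}e^{2\tau\phi}|u|^2 .
\end{equation}

\section{Boundary layer estimates}\label{sec:layer}

In this section we show that the weighted energy of an $\om$-solution within distance $2/\tau$ of the boundary is a small fraction of that in a thicker layer (Lemma~\ref{lem:layer}). This is the only place, apart from Caccioppoli's inequality, where the boundary condition is used. We start with a model estimate in a strip. Its constant grows only polynomially with the width of the strip.

\begin{lemma}[Model estimate]\label{lem:model}
Let $K\ge10$, let $S=\R^{n-1}\times(0,K)$ with coordinates $(x',y)$, and let $a\in\R^{n-1}\times\{0\}$, $|a|\le4$. Suppose that $v\in W^{1,2}(S)$ and $F,f\in L^2(S)$ satisfy
$$
\Delta v-2a\cdot\D v+|a|^2v=\dv F+f\qquad\text{in }S .
$$
Then $b(y)=\int(\pa_yv-F_n)v\,dx'$ has a continuous representative on $[0,K]$, and
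$$
\int_{\{y<3\}}v^2+12K\,b(0)\le CK^4\Bigl(\int_{\{y>K-1\}}(v^2+|\D v|^2)+\|F\|^2+\|f\|^2\Bigr).
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Take the unitary Fourier transform in $x'$, and put $z=\hat v$ and $q=\pa_yz-\hat F_n$. Define $\Lambda=\Lambda(\xi)$ and $\sigma$ by
$$
\Lambda^2=|\xi|^2+2ia\cdot\xi-|a|^2,\qquad\sigma=\Re\Lambda\ge0 .
$$
We have $\sigma^2\ge\Re\Lambda^2\ge|\xi|^2-16$ and $|\Lambda|\le|\xi|+4$. So $1+|\xi|$, $1+|\Lambda|$ and $1+\sigma$ are comparable. For a.e.\ $\xi$,
\begin{equation}\label{eq:ode}
\pa_yz=q+\hat F_n,\qquad\pa_yq=\Lambda^2z+p,\qquad|p|\le C(1+\sigma)(|\hat F|+|\hat f|).
\end{equation}
It follows that $\pa_y(q\bar z)$ is integrable in $(\xi,y)$. Hence $b(y)=\int\Re(q\bar z)\,d\xi$ is continuous on $[0,K]$. Put
$$
R(\xi)^2=\int_{K-1}^K\bigl(|q|^2+(1+\sigma)^2|z|^2\bigr)dy+\int_0^K\bigl(|\hat F|^2+|\hat f|^2\bigr)dy .
$$
By Plancherel's theorem it is enough to show that
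\begin{equation}\label{eq:ptwise}
\int_0^3|z|^2dy+12K\Re(q\bar z)(0)\le CK^4R^2\qquad\text{for a.e. }\xi .
\end{equation}

\medskip\noindent\emph{Step 2.} The function $G=q+\Lambda z$ solves $\pa_yG=\Lambda G+p+\Lambda\hat F_n$. For $y\le3$ and $y_1\in(K-1,K)$ this gives
$$
|G(y)|\le|G(y_1)|+C(1+\sigma)\int_y^{y_1}e^{-\sigma(s-y)}(|\hat F|+|\hat f|)\,ds .
$$
We use the Cauchy--Schwarz inequality, the bound $(1+\sigma)^2\min\{K,\sigma^{-1}\}\le CK(1+\sigma)$, and an average over $y_1$, and obtain
\begin{equation}\label{eq:G}
\sup_{[0,3]}|G|^2\le CK(1+\sigma)R^2 .
\end{equation}
Since $\pa_yz+\Lambda z=G+\hat F_n$, for $y\le3$ we have
$$
|z(y)|\le|z(0)|+C(1+\sigma)^{-1}\sup_{[0,3]}|G|+CR .
$$
Therefore
\begin{equation}\label{eq:zlayer}
\int_0^3|z|^2dy\le6|z(0)|^2+CKR^2 .
\end{equation}

\medskip\noindent\emph{Step 3.} We claim that
\begin{equation}\label{eq:z0}
|z(0)|^2+2K\Re(q\bar z)(0)\le CK^4R^2 .
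\end{equation}
If $\sigma\ge1/K$, then by \eqref{eq:G}, at $y=0$,
$$
\Re(q\bar z)=\Re(G\bar z)-\sigma|z|^2\le\frac{|G|^2}{2\sigma}-\frac\sigma2|z|^2\le CK^2R^2-\frac{|z|^2}{2K}.
$$
If $\sigma<1/K$, then $|\Lambda|\le C$. The fundamental matrix of \eqref{eq:ode} has the entries $\cosh\Lambda s$, $\Lambda^{-1}\sinh\Lambda s$ and $\Lambda\sinh\Lambda s$, which are bounded by $CK$ for $|s|\le K$. Solving backward from $y_1\in(K-1,K)$ and averaging, we get $|z(0)|^2+|q(0)|^2\le CK^3R^2$. So \eqref{eq:z0} holds in both cases. Together with \eqref{eq:zlayer}, it gives \eqref{eq:ptwise}.
\end{proof}

\begin{lemma}[Boundary layer estimate]\label{lem:layer}
Assume \eqref{eq:par}, and let $K=h^{-2}$. Every $\om$-solution satisfies
$$
\int_{\cA_2\cap\{d<2/\tau\}}e^{2\tau\phi}\cE\le Ch^7\tau^2\int_{\cA_5\cap\{d<2K/\tau\}}e^{2\tau\phi}|u|^2 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose smooth functions $\chi_i$ on $\R^{n-1}$ with $\sum\chi_i^2=1$ and $|\D\chi_i|\le C\tau^{1/2}$, supported in cubes $Q_i$ of side $\tau^{-1/2}$ with bounded overlap. The columns $T_i=\Phi(Q_i\times(0,K/\tau))$ have diameter less than $h/2$. We keep only those that meet $\cA_3$; they lie in $\cA_4$.

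Let $\psi(x')=\phi(x',\gamma(x'))=g(x',\gamma(x'))$, and regard it as a function on the columns. By \eqref{eq:phi} and \eqref{eq:trans}, integrated along vertical lines,
\begin{equation}\label{eq:psi}
\psi+chd\le\phi\le\psi+Cd\qquad\text{in }T_i .
\end{equation}
Let $a_i$ be the horizontal gradient of $g$ at a point of the graph of $\gamma$ over $Q_i$. Then $|a_i|\le4$, and
$$
|\D\psi-a_i|\le C\e\quad\text{in }Q_i,\qquad\text{where }\e=\om+\tau^{-1/2}.
$$

\medskip\noindent\emph{Step 2.} Fix $i$. Pull everything back by the map $(x',y)\mapsto\Phi(x'/\tau,y/\tau)$, so that $T_i$ becomes $\tau Q_i\times(0,K)$. We denote pulled back functions by a tilde. Then $\dv(\tilde A^j\D\tilde u^j)=0$ with $|\tilde A^j-I|\le C\om$, and \eqref{eq:diss} keeps its form. The function $w=\tilde\chi_ie^{\tau\tilde\psi}$ depends only on $x'$ and satisfies $|\D w-wa_i|\le C\e e^{\tau\tilde\psi}$.

Put $v^j=w\tilde u^j$, and define $F^j$ by
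$$
w\tilde A^j\D\tilde u^j=\D v^j-a_iv^j-F^j .
$$
The divergence of the left-hand side is $\langle\tilde A^j\D\tilde u^j,\D w\rangle$, which we write as $a_i\cdot(\D v^j-a_iv^j)+f^j$. Then $v^j$, extended by zero, solves the equation of Lemma~\ref{lem:model}. The functions $F^j$ and $f^j$ are supported in $\tau Q_i\times(0,K)$, and
$$
|F^j|+|f^j|\le C\e\,e^{\tau\tilde\psi}\bigl(|\tilde u|+|\D\tilde u|\bigr).
$$
The corresponding function $b$ is
$$
b^j(y)=\int w^2\tilde u^j\langle\tilde A^j\D\tilde u^j,e_n\rangle\,dx' .
$$
Taking $\eta=w^2(1-y/t)_+$ in \eqref{eq:diss} gives $t^{-1}\int_0^t\sum_jb^j\,dy\ge o(1)$ as $t\to0$. Hence $\sum_jb^j(0)\ge0$.

\medskip\noindent\emph{Step 3.} We sum the estimates of Lemma~\ref{lem:model} over $j$ and $i$, and return to the original variables. Writing $T=\bigcup T_i$, we get
$$
\tau^2\int_{\cA_3\cap\{d<3/\tau\}}e^{2\tau\psi}|u|^2\le CK^4\Bigl(\int_{T\cap\{d>(K-1)/\tau\}}e^{2\tau\psi}\cE+\e^2\int_Te^{2\tau\psi}\cE\Bigr).
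$$
By \eqref{eq:psi} this implies
$$
\tau^2\int_{\cA_3\cap\{d<3/\tau\}}e^{2\tau\phi}|u|^2\le CK^4\bigl(e^{-chK}+\e^2\bigr)\int_{\cA_4\cap\{d<K/\tau\}}e^{2\tau\phi}\cE .
$$
By \eqref{eq:par}, $K^4(e^{-chK}+\e^2)\le Ch^7$. The lemma follows by applying \eqref{eq:wcacc} once on each side.
\end{proof}

\section{Carleman estimate and three-ball inequality}\label{sec:carleman}

In this section we prove a Carleman estimate for functions that vanish near the boundary, and combine it with Lemma~\ref{lem:layer}. Two features of the estimate come from the transversality \eqref{eq:trans}. The term $h^2d^{1+\al}$ of the weight compensates for the unbounded gradient of the coefficients. Also, a Hardy inequality removes the usual loss of $\tau^{1/2}$ in the boundary layer.

\begin{lemma}[Carleman--Hardy estimate]\label{lem:carleman}
Assume \eqref{eq:par}, let $A$ be one of the matrices $A^j$, and put $Pw=e^{\tau\phi}\dv\bigl(A\D(e^{-\tau\phi}w)\bigr)$. If $w\in W^{2,2}$ has compact support in $\cA_5\cap\{d\ge1/\tau\}$, then
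$$
h\tau\,\|w/d\|\le C\|Pw\| .
$$
\end{lemma}

\begin{proof}
Write $\beta=d^{\al-1}$. On the support of $w$ we have $1/3\le\beta\le\tau^{1-\al}$.

\medskip\noindent\emph{Step 1.} Put $\mu_0=2\rho^{-2}-h\rho^{-1}$ and $\mu=\mu_0+h^5\beta$. We claim that, in $\cA_5$,
\begin{equation}\label{eq:pseudo}
2D^2\phi+\mu I\ge\tfrac12h^5\beta I,\qquad2\langle D^2\phi\D\phi,\D\phi\rangle-\mu|\D\phi|^2\ge h^5\beta .
\end{equation}
The matrix $D^2g$ has the eigenvalue $\rho^{-2}$ in the direction of $\D\rho$, and the eigenvalue $-\rho^{-2}+h\rho^{-1}$ in the orthogonal directions. So
$$
2D^2g+\mu_0I\ge0,\qquad2\langle D^2g\D g,\D g\rangle-\mu_0|\D g|^2=h\rho^{-1}|\D g|^2\ge ch .
$$
By \eqref{eq:d}, we have $\D\phi=\D g+O(h^2)$ and
$$
D^2\phi=D^2g+\al(1+\al)h^2\beta\,\D d\otimes\D d+O(\om\beta).
$$
This gives the first inequality in \eqref{eq:pseudo}. It also bounds the left-hand side of the second from below by
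$$
ch+2\al h^2\beta\,(\D d\cdot\D\phi)^2-Ch^5\beta .
$$
If $d\le h/4$, the middle term is at least $ch^4\beta$, by \eqref{eq:trans}. If $d\ge h/4$, then $\beta\le4/h$, and the first term is at least $ch^2\beta$. The claim follows.

\medskip\noindent\emph{Step 2.} Put $X=A\D\phi$, $q=X\cdot\D\phi$ and $m=\Delta\phi+\mu$. Then
\begin{gather*}
DX=D^2\phi+O(\om\beta),\qquad\tilde\mu:=m-\dv X=\mu+O(\om\beta),\\
X\cdot\D q=2\langle D^2\phi\D\phi,\D\phi\rangle+O(\om\beta),\qquad|\D m|\le C\beta/d .
\end{gather*}
We have $Pw=P_1w-P_2w+\tau\tilde\mu w$, where
$$
P_1w=\dv(A\D w)+\tau^2qw,\qquad P_2w=2\tau X\cdot\D w+\tau mw .
$$
Integration by parts gives
\begin{align*}
-\int P_1w\,P_2w
&=\tau\int\Bigl(2\langle DX\,A\D w,\D w\rangle-\langle(X\cdot\D A)\D w,\D w\rangle+\tilde\mu\langle A\D w,\D w\rangle\Bigr)\\
&\quad+\tau\int w\langle A\D w,\D m\rangle+\tau^3\int(X\cdot\D q-\tilde\mu q)\,w^2 .
\end{align*}
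By \eqref{eq:pseudo} and $\om\le h^8$, the first term is at least $\frac14h^5\tau\int\beta|\D w|^2$, and the last is at least $\frac12h^5\tau^3\int\beta w^2$. The absolute value of the middle term is at most
$$
\tfrac14h^5\tau\int\beta|\D w|^2+Ch^{-5}\tau^{2-\al}\|w/d\|^2 .
$$
Next, $\|\tau\tilde\mu w\|^2\le C\tau^{3-\al}\int\beta w^2\le Ch^{15}\tau^3\int\beta w^2$. Put
$$
P_0w=P_2w-\tau\tilde\mu w=\tau\bigl(2X\cdot\D w+w\dv X\bigr).
$$
From $\|P_1w-P_2w\|^2\ge\|P_2w\|^2-2\int P_1w\,P_2w$ we conclude that
\begin{equation}\label{eq:carl}
\|P_0w\|^2+h^5\tau^3\int\beta w^2\le C\|Pw\|^2+Ch^{-5}\tau^{2-\al}\|w/d\|^2 .
\end{equation}

\medskip\noindent\emph{Step 3.} Integrate the divergence of the field $(1/d-4/h)_+w^2X$, and use \eqref{eq:trans}. This gives
$$
ch\int_{\{d<h/4\}}\frac{w^2}{d^2}\le\frac1\tau\int_{\{d<h/4\}}\frac{|w|}{d}\,|P_0w|,
$$
and hence $h^2\tau^2\int_{\{d<h/4\}}w^2/d^2\le C\|P_0w\|^2$. Where $d\ge h/4$, we have $h^2\tau^2/d^2\le16\tau^2\le h^5\tau^3\beta$. So $h^2\tau^2\|w/d\|^2$ is bounded by $C$ times the left-hand side of \eqref{eq:carl}. Since $h^{-5}\tau^{-\al}\le h^{10}$, the last term of \eqref{eq:carl} can be absorbed.
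\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
\emph{Step 1.} Let $\tau$ satisfy \eqref{eq:par}. Choose a smooth radial cutoff $\zeta$ that equals $1$ on $\cA_1$ and vanishes on $\Om\setminus\cA_2$. Choose a smooth $\theta$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put $\chi=\zeta\,\theta(\tau d)$ and $w^j=e^{\tau\phi}\chi u^j$. These functions are in $W^{2,2}$, since $A^j$ is locally Lipschitz. Define
$$
I=\int_{\cA_2\cap\{d<2/\tau\}}e^{2\tau\phi}\cE,\qquad W=\sum_j\|w^j/d\|^2,\qquad E=\tau^2\int_{\cA_5\setminus\cA_0}e^{2\tau\phi}|u|^2 .
$$
We have $|\D\chi|\le C\tau$ and $|\dv(A^j\D\chi)|\le C\tau^2$. So $|Pw^j|^2\le C\tau^2e^{2\tau\phi}\cE$, and $Pw^j$ vanishes outside the union of $\cA_2\cap\{d<2/\tau\}$ and $\cA_2\setminus\cA_1$. Lemma~\ref{lem:carleman} and \eqref{eq:wcacc} give
$$
h^2W\le C(I+E).
$$
Now split the integral on the right in Lemma~\ref{lem:layer} into the parts over $\cA_5\setminus\cA_0$, over $\cA_0\cap\{d<2/\tau\}$, and over the rest. On the rest, $\chi=1$ and $\tau\le2K/d$. Hence
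$$
I\le Ch^7\bigl(E+I+h^{-4}W\bigr)\le Ch\,(I+E).
$$
Thus $I\le E$ and $W\le Ch^{-2}E$, and therefore
$$
\int_{\cA_0}e^{2\tau\phi}|u|^2\le CW+I\le C\tau^3\int_{\cA_5\setminus\cA_0}e^{2\tau\phi}|u|^2 .
$$

\medskip\noindent\emph{Step 2.} We use the first inequality in \eqref{eq:phi} and the bound $C\tau^3\le e^{h\tau}$. This yields the three-ball inequality
$$
\sfm(1)\le e^{C_1h\tau}\bigl(4^\tau\sfm(1/2)+4^{-\tau}\sfm(2)\bigr),\qquad\tau\ge h^{-15/\al}.
$$
Let $\bar\cN=\max\{\cN(1),h^{-15/\al}\}$, and choose $\tau=(1+(2C_1+2)h)\bar\cN\le2\bar\cN$. Then the term containing $\sfm(2)$ is at most $4^{-2h\bar\cN}\sfm(1)\le\frac12\sfm(1)$. Hence $\sfm(1)\le2e^{C_1h\tau}4^\tau\sfm(1/2)$, which is the assertion.
\end{proof}

\section{Doubling inequality}\label{sec:doubling}

In this section we prove Theorem~\ref{mthm:I}. Let $U$ be as in that theorem; we may assume that it is not constant. Fix $x_0\in\overline{B'_{1/2}}$, and let $u=u_{x_0}$. It solves the same problem as $U$, for a matrix $A_0$ with
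$$
|A_0(x)-I|\le C|x|^\al,\qquad|\D A_0(x)|\le C|x_n|^{\al-1}.
$$
We write $\cN(r)=\cN(r,U,x_0)$, which is the doubling index of $u$ over the balls $B_r$. Put
$$
D(r)=\int_{B_r}|\D u|^2,\qquad H(r)=\int_{\pa B_r}u^2,\qquad N(r)=\frac{rD(r)}{H(r)} .
$$
By unique continuation in $B_1^\pm$, we have $D(r)>0$. Then $H(r)>0$ as well, since otherwise $0$ would be a competitor in $B_r$. In particular, $\cN(r)$ is finite.

The next lemma is the computation behind the Weiss- and Almgren-type formulas of \cite{JP21,JPS}. We repeat it because we need the dependence on the size of the frequency.

\begin{lemma}[cf.~\cite{JPS}, Theorems 7.1 and 7.2]\label{lem:weiss}
Let $V(r)=r^2H(r)^{-1}\int_{\pa B_r}(\pa_ru-N(r)u/r)^2$. There is $r_1=r_1(n,\al,M)>0$ such that, for a.e.\ $r<r_1$,
\begin{align}
rD'&\ge\tfrac12ND,\label{eq:w1}\\
rN'&\ge V-Cr^\al(n+N)^2,\label{eq:w2}\\
rH'&\le(n+2N+V)H.\label{eq:w3}
\end{align}
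\end{lemma}

\begin{proof}
Let $\kappa=N(r)$. The $\kappa$-homogeneous extension of $u|_{\pa B_r}$ is a competitor in $B_r$. Comparing energies, with $\e=Cr^\al\le1/4$, we get
$$
(1-\e)(n+2\kappa-2)D\le rD'-r\int_{\pa B_r}(\pa_ru)^2+\frac{\kappa^2H}{r}.
$$
Since $\kappa^2H/r=\kappa D$, this gives \eqref{eq:w1}. Expanding the square in $V$, it also gives
$$
rD'\ge(n-2)D+\frac{VH}{r}+2\kappa\int_{\pa B_r}u\,\pa_ru-\e(n+2\kappa)D .
$$
Together with $rH'=(n-1)H+2r\int_{\pa B_r}u\,\pa_ru$, this yields $rN'\ge V-\e N(n+2N)$, and hence \eqref{eq:w2}. Finally, the Cauchy--Schwarz inequality gives $rH'/H\le n-1+2N+2\sqrt V$, which implies \eqref{eq:w3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:I}]
\emph{Step 1.} Let $\bar\cN=\max\{\cN(R),h_0^{-15/\al},2\}$ and $\rho_k=2^{-k}R$. By Example~\ref{ex:diss}, the function $u(\rho_k\,\cdot)$ defines a $C\rho_k^\al$-solution. If $r_0$ is small, Proposition~\ref{prop:mono} applies to it with
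$$
h=\eta_k:=\max\bigl\{(C\rho_k^\al)^{1/8},\ \bar\cN^{-\al/15}\bigr\}\le h_0,
$$
and gives $\cN(\rho_{k+1})\le(1+C_0\eta_k)\max\{\cN(\rho_k),\bar\cN\}$. Let $l=\lceil\frac2\al\log_2\bar\cN\rceil$. Then
$$
\sum_{k\le l+2}\eta_k\le C+C\bar\cN^{-\al/15}\log\bar\cN\le C .
$$
Hence $\cN(\rho_k)\le C\bar\cN$ for $k\le l+2$. If $\rho_{k+1}\le r\le\rho_k$, then $\cN(r)\le\cN(\rho_k)+\cN(\rho_{k+1})$. Thus
\begin{equation}\label{eq:top}
\cN(r)\le C\bar\cN\qquad\text{for }\rho_{l+2}\le r\le R .
\end{equation}
Note also that $\rho_l^\al\le r_0^\al\bar\cN^{-2}$.

\medskip\noindent\emph{Step 2.} We claim that $N(r_*)\le L\bar\cN$ for some $r_*\in[\rho_{l+1},\rho_l]$, with $L=L(n,\al,M) \ge1$. Write $\rho=\rho_{l+1}$, and suppose that $N>L\bar\cN$ on $[\rho,2\rho]$. Then \eqref{eq:w1} gives $D(2\rho)\ge2^{L\bar\cN/2}D(\rho)$. On the other hand, Caccioppoli's inequality, \eqref{eq:top}, Poincar\'e's inequality and $N(\rho)\ge1$ give
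$$
\rho^2D(2\rho)\le C\int_{B_{4\rho}}u^2\le e^{C\bar\cN}\int_{B_\rho}u^2\le e^{C\bar\cN}\bigl(\rho H(\rho)+\rho^2D(\rho)\bigr)\le e^{C\bar\cN}\rho^2D(\rho).
$$
This is a contradiction if $L$ is large.

\medskip\noindent\emph{Step 3.} By \eqref{eq:w2}, the derivative of $(n+N)^{-1}$ is at most $Cr^{\al-1}$. Hence, for $r\le r_*$,
$$
\frac1{n+N(r)}\ge\frac1{n+L\bar\cN}-Cr_0^\al\bar\cN^{-2}\ge\frac{1}{2(n+L\bar\cN)},
$$
provided $r_0$ is small. So $N\le C\bar\cN$ on $(0,r_*]$. Integrating \eqref{eq:w2} once more, we get
$$
\int_0^{r_*}V\,\frac{dr}r\le N(r_*)+Cr_*^\al\bar\cN^2\le C\bar\cN .
$$
Now \eqref{eq:w3} gives $H(2r)\le e^{C\bar\cN}H(r)$ for $r\le r_*/2$. Integrating in $r$, we obtain $\cN(r)\le C\bar\cN$ in the same range. Since $r_*/2\ge\rho_{l+2}$, this and \eqref{eq:top} complete the proof.
\end{proof}

\section{Structure of the free boundary}\label{sec:fb}

In this section we prove Theorems~\ref{mthm:II} and \ref{mthm:III}. We use the following results of \cite{JPS}, which need only \eqref{eq:A1}. In (b) and (c) the solution is $A$-quasisymmetric and $x_0\in\Gamma(U)\cap B'_{1/2}$.
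\begin{enumerate}[label=(\alph*)]
\item Solutions are locally $C^{1,\beta}$ on each side of $\Pi$, up to $\Pi$, with an estimate in terms of $\|U\|_{W^{1,2}}$ \cite[Theorem~5.2]{JPS}.
\item If $\kappa(x_0)\ge\kappa$, where $\kappa<\kappa_0$, then for small $t$ \cite[Lemma~9.1]{JPS}
$$
t^{-1}\int_{\pa B_t}(u^*_{x_0})^2+\int_{B_t}|\D u^*_{x_0}|^2\le Ct^{n+2\kappa-2}\log(1/t).
$$
\item If $\kappa(x_0)<\kappa_0$, then $x_0$ is singular if and only if $\kappa(x_0)$ is an even integer. The points with a given even frequency below $\kappa_0$ are contained in countably many $C^{1,\log}$ manifolds of dimension at most $n-2$ \cite[Proposition~12.2, Theorem~12.8]{JPS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mthm:II}]
\emph{Step 1.} The function $x_0\mapsto\cN(r_0,U,x_0)$ is continuous on $\overline{B'_{1/2}}$. By Theorem~\ref{mthm:I}, there is $\bar\kappa<\infty$ with $\cN(r,U,x_0)\le\bar\kappa$ for all such $x_0$ and all $r\le r_0$. Hence $\int_{B_t}u_{x_0}^2\ge ct^{2\bar\kappa}$ for small $t$.

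Suppose that $\kappa_0>\bar\kappa$ and $\kappa(x_0)\ge\bar\kappa$. We use (b), \eqref{eq:Q}, and Poincar\'e's inequality for the odd part of $u_{x_0}$, and get $\int_{B_t}u_{x_0}^2\le Ct^{n+2\bar\kappa}\log(1/t)$. This is a contradiction, so (i) holds. Then (ii) follows from (c).

\medskip\noindent\emph{Step 2.} Suppose that $\Gamma=\Gamma(U)\cap B'_{1/2}$ has positive $s$-dimensional Hausdorff measure for some $s>n-2$. Then, at some $x_0\in\Gamma$, the Hausdorff content $H^s_\infty$ of $\Gamma$ has positive upper density. Choose radii $r_j\to0$ that realize it. Let $u_j$ be the multiple of $u_{x_0}(r_j\,\cdot)$ with $\int_{B_1}u_j^2=1$. Then
$$
H^s_\infty\bigl(\Gamma(u_j)\cap\overline{B_1}\bigr)\ge c>0 .
$$
By Theorem~\ref{mthm:I} and Caccioppoli's inequality, the $u_j$ are bounded in $W^{1,2}(B_4)$. By (a), a subsequence converges in $C^1(\overline{B_2^\pm})$ to a nonzero solution $u_0$ of the thin obstacle problem for the Laplacian. Since $u_0(0)=0$ and \eqref{eq:Q} passes to the limit, the even part $u_0^*$ is a nonzero solution as well.

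Where $u_j>0$ on $\Pi$, the equation holds across $\Pi$, and the two one-sided normal derivatives of $u_j$ agree. By continuity they also agree on $\Gamma(u_j)$. So, along a further subsequence, the sets $\Gamma(u_j)\cap\overline{B_1}$ converge in the Hausdorff distance to a subset of
$$
Z_0=\{x\in B_2':u_0^*(x)=0,\ \pa_n^+u_0^*(x)=0\}.
$$
Since $H^s_\infty$ is upper semicontinuous under this convergence, $H^s_\infty(Z_0)>0$.

A point of $Z_0$ lies either in $\Gamma(u_0^*)$ or in the interior of the coincidence set of $u_0^*$. The set $\Gamma(u_0^*)$ has dimension at most $n-2$ \cite{FS18}. In the interior of the coincidence set, $\pa_n^+u_0^*$ is real analytic. It does not vanish on an open subset, by uniqueness for the Cauchy problem. So $\dim Z_0\le n-2$, a contradiction. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:III}]
The statement is local. By Lemma~\ref{lem:flatten}, a $C^{1,\al}$ change of variables and an even reflection turn $u$ into a function $U$ as in Theorem~\ref{mthm:I}, for which $u^*_{x_0}=u_{x_0}$. The doubling inequality follows from Theorem~\ref{mthm:I}, iterated a bounded number of times to account for the distortion of balls. In the Signorini case, the bound on the dimension is Theorem~\ref{mthm:II}(iii). In the Neumann case we repeat Step~2 above, with $\{U=0\}\cap\Pi$ in place of $\Gamma$. The limit $u_0$ is then a nonzero harmonic function, even in $x_n$. Its restriction to $\Pi$ is a nonzero real analytic function, whose zero set has dimension at most $n-2$.
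\end{proof}

\section{Lipschitz domains with a small constant}\label{sec:lip}

In this section we prove Theorem~\ref{mthm:IV}. Let $u$ and $Z$ be as in that theorem, and let $\om$ be the Lipschitz constant of $\gamma$. We follow the scheme of \cite{LMNN21,Tol23}, with Proposition~\ref{prop:mono} in place of Almgren's formula. Since $A=I$, we may fix $\al=1/2$, so all constants depend only on $n$.

For $x\in\pa\Om$, define $\sfm(x,r)$ and $\cN(x,r)$ as in Section~\ref{sec:diss}, using balls centered at $x$. If $h\le h_0$ and $\om\le h^8$, then
\begin{equation}\label{eq:iter}
\cN(x,2^{-i}r)\le(1+C_0h)^i\max\{\cN(x,r),h^{-30}\},\qquad i\ge0,
\end{equation}
whenever $B_{2r}(x)\subset B_1$. For a closed cube $Q\subset\R^{n-1}$ of side $\ell$, let $\hat Q$ be the graph of $\gamma$ over $Q$, and put
$$
\cN(Q)=\max_{x\in\hat Q}\cN(x,\lambda\ell),\qquad\lambda=8\sqrt n .
$$
We consider only cubes with $B_{2\lambda\ell}(x)\subset B_1$ for all $x\in\hat Q$.

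We will use the stability estimate for the Cauchy problem, see \cite{Lin91,ARRV09}. Let $v$ be harmonic in $B_1^+$ and smooth up to $B_1'$, with $\|v\|\le1$ and $|v|+|\D v|\le\e\le1$ on $B_1'$. Then
\begin{equation}\label{eq:cauchy}
\|v\|_{L^2(B^+_{1/2})}\le C\e^{c}.
\end{equation}

\begin{lemma}[Large doubling index]\label{lem:large}
There is $k=k(n)$ such that the following holds if $h$ is small enough and $\om\le h^8$. If $\cN(Q)>\cN_0:=8h^{-30}$, then one of the dyadic subcubes $Q'$ of $Q$ of side $2^{-k}\ell$ satisfies $\cN(Q')\le\cN(Q)/2$.
\end{lemma}

\begin{proof}
We normalize so that $\ell=1$, the point of $\hat Q$ over the center of $Q$ is $0$, and $\sfm(0,2\lambda)=1$. Write $\cN=\cN(Q)$ and $t=2^{-k}$. Given $k$, we take $h$ so small that $(1+C_0h)^k\le2$ and $|\gamma|\le t$ on $Q$.

If the lemma fails, each $\hat Q'$ contains a point $x$ with $\cN(x,t\lambda)>\cN/2$. By \eqref{eq:iter}, $\cN(x,2^{-i}\lambda)>\cN/4$ for all $0\le i\le k$. Hence
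$$
\sfm(x,t\lambda)\le4^{-k\cN/4}\sfm(x,\lambda)\le2^{-k\cN/2}.
$$
The balls $B_{t\lambda}(x)$ cover the layer $T=\Om\cap\{x'\in Q,\ x_n<4t\}$, so $\int_Tu^2\le2^{kn-k\cN/2}$. Since $\cN>\cN_0$ is large, interior estimates give
$$
|u|+|\D u|\le2^{-k\cN/8}\qquad\text{on }\{|x'|\le1/4,\ x_n=2t\}.
$$
We apply \eqref{eq:cauchy} in $2te_n+B^+_{1/4}$. For $k\ge5$, the set $\Om\cap B_{1/16}$ is contained in $T\cup(2te_n+B^+_{1/8})$. Therefore $\sfm(0,1/16)\le C2^{-ck\cN}$.

On the other hand, \eqref{eq:iter} gives $\cN(0,2^{-i}\lambda)\le2\cN$ for $i\le k$. So $\sfm(0,1/16)\ge2^{-C\cN}$, with $C$ independent of $k$. This is a contradiction if $k$ is large.
\end{proof}

\begin{lemma}[Bounded doubling index]\label{lem:small}
For every $\cN_1$ there are $j$ and $\om_1>0$ such that the following holds. If $\om\le\om_1$ and $\cN(Q)\le\cN_1$, then some dyadic subcube $Q'$ of $Q$ of side $2^{-j}\ell$ satisfies $\hat Q'\cap Z=\emptyset$.
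\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_i$ with $j=i$ and Lipschitz constants tending to $0$. We normalize $Q$ as above, and $u_i$ by $\sfm(0,\lambda)=1$. We flatten the boundaries by $x_n\mapsto x_n-\gamma_i(x')$ and reflect evenly. Then the $u_i$ solve the thin obstacle problem, or the equation, with measurable coefficients that converge uniformly to $I$. By \eqref{eq:cacc}, a subsequence converges weakly in $W^{1,2}(B_{3\lambda/2})$ and strongly in $L^2$. The limit $u_0$ is nonzero, even, and harmonic off $\Pi$, and the convergence is locally uniform off $\Pi$. It suffices to find a fixed thin ball in $Q$ that misses the sets $Z$ of the $u_i$ for all large $i$.

In the Neumann case, $u_0$ is harmonic and the convergence is locally uniform everywhere. As $u_0$ cannot vanish identically on $Q$, we are done. In the Signorini case, the $u_i$ are supersolutions and the $(u_i)_+$ are subsolutions. So $u_0$ is superharmonic, and it is nonnegative on $\Pi$. We take its lower semicontinuous representative.

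\medskip\noindent\emph{Case 1.} Suppose that $u_0(z)>0$ at an interior point $z$ of $Q$. Then $u_0>a$ near $z$ for some $a>0$. There the subsolutions $(a-u_i)_+$ tend to $0$ in $L^2$, and hence locally uniformly. So $u_i>0$ in a fixed neighborhood of $z$.

\medskip\noindent\emph{Case 2.} Suppose that $u_0=0$ in the interior of $Q$. There $\pa_n^+u_0$ is nonpositive and not identically zero. So $u_0(z+x)=-\sigma|x_n|+o(|x|)$ at some interior point $z$, with $\sigma>0$. We use an iteration of De Silva and Savin \cite{DS20}. For $z'\in\Pi$, say that $\mathcal P(z',r,a)$ holds if
$$
u_i\le a\ \text{ in }B_r(z'),\qquad u_i\le-La\ \text{ in }B_r(z')\cap\{|x_n|\ge\delta r\}.
$$
We claim that, for suitable $L=L(n)>1$ and $\delta=\delta(n)$, the property $\mathcal P(z',r,a)$ implies $\mathcal P(z',r/2,a/L)$. Indeed, Harnack's inequality gives $a-u_i\ge c(1+L)a$ in $B_{r/2}(z')\cap\{|x_n|\ge\delta r/2\}$. This is at least $2a$ if $L$ is large. Also, $(u_i)_+$ vanishes where $|x_n|\ge\delta r$. So the local bound for subsolutions gives $u_i\le C\sqrt\delta\,a\le a/L$ in $B_{r/2}(z')$ if $\delta$ is small.

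Fix a small $r$, and let $a=\sigma\delta r/(2L)$. By the expansion of $u_0$ and the local bound for $(u_i)_+$, the property $\mathcal P(z',r,a)$ holds for all $z'\in B_r(z)\cap\Pi$ and all large $i$. Iterating, we get $u_i(z')\le0$. Thus $u_i=0$ on $B_r(z)\cap\Pi$, and this thin ball contains no free boundary points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:IV}]
Let $k$ be as in Lemma~\ref{lem:large}, and let $p=2^{-k(n-1)}$. Fix $h$ as in that lemma and so small that $(1+C_0h)^k\le1+p/4$. Write $\avg_i$ for the average over the dyadic subcubes $Q'$ of $Q$ of side $2^{-ik}\ell$. By Lemma~\ref{lem:large} and \eqref{eq:iter},
$$
\avg_1\cN(Q')\le(1-p/4)\cN(Q)+2\cN_0 .
$$
Iterating, and putting $\cN_1=64\cN_0/p^2$, we get for every $i\ge1$
\begin{equation}\label{eq:drift}
\avg_i\cN(Q')\le(1-p/4)\cN(Q)+8\cN_0/p\le(1-p/8)\max\{\cN(Q),\cN_1\}.
\end{equation}
Apply Lemma~\ref{lem:small} with this $\cN_1$. Increasing $j$, we may assume that $j=ik$ for an integer $i\ge1$. Put $\om_0=\min\{h^8,\om_1\}$ and $L=2\cN_1/p^i$. Define
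$$
V(Q)=\begin{cases}\cN(Q)+L,&\hat Q\cap Z\ne\emptyset,\\0,&\text{otherwise}.\end{cases}
$$
Suppose that $\hat Q$ meets $Z$. If $\cN(Q)\le\cN_1$, then Lemma~\ref{lem:small} and \eqref{eq:drift} give
$$
\avg_iV(Q')\le\cN_1+(1-p^i)L=(1-p^i/2)L .
$$
If $\cN(Q)>\cN_1$, then \eqref{eq:drift} gives $\avg_iV(Q')\le V(Q)-p\,\cN(Q)/8$. Thus, for every cube,
$$
\avg_iV(Q')\le(1-c)V(Q),\qquad c=c(n)\in(0,1).
$$
It follows that, for each $m\ge1$, at most $(1-c)^m2^{mj(n-1)}V(Q)/L$ subcubes of side $2^{-mj}\ell$ have a graph that meets $Z$. So $Z\cap\hat Q$ has upper Minkowski dimension at most $n-1-\delta_0$, where $2^{-j\delta_0}=1-c$. Finitely many sets $\hat Q$ cover $\pa\Om\cap B_{1/2}$, and the proof is complete.
\end{proof}

\appendix
\section{Flattening a $C^{1,\al}$ boundary}\label{app}

The following reduction is standard, see \cite{RS17}. We include it in order to check condition \eqref{eq:A2}.

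\begin{lemma}\label{lem:flatten}
Let $\Om$, $A$ and $u$ be as in Theorem~\ref{mthm:III}. Near each point of $\pa\Om\cap B_1$ there is a $C^{1,\al}$ change of variables with the following property. After an even reflection and a dilation, $u$ becomes a solution of the thin obstacle problem, or of the equation, in $B_1$. The new matrix satisfies \eqref{eq:A1} and \eqref{eq:A2} for some $M$, and has $e_n$ as an eigenvector on $\Pi$.
\end{lemma}

\begin{proof}
A change of variables $\Psi$ replaces $A$ by
$$
|\det D\Psi|\,(D\Psi)^{-1}(A\circ\Psi)(D\Psi)^{-T}.
$$
Suppose that $\Psi$ is a $C^{1,\al}$ diffeomorphism defined on a half-ball, with $|D^2\Psi|\le Cy^{\al-1}$. Then the new matrix is $C^{0,\al}$ and its gradient is $O(y^{\al-1})$, provided the same is true of $A\circ\Psi$.

Locally, after a rotation, $\Om$ is the epigraph of a $C^{1,\al}$ function $\gamma$ with a small Lipschitz constant. The map $\Phi$ in \eqref{eq:Phi} then has the properties just listed. Let $(a_{ij})$ be the resulting matrix in the half-space, and let $b=(a_{1n},\dots,a_{n-1,n})/a_{nn}$ on $\Pi$. Put
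$$
\Psi(x',y)=\bigl(x'+y\,(\varrho_y*b)(x'),\ y\bigr).
$$
Since $|D^k(\varrho_y*b)|\le Cy^{\al-k}$ for $k=1,2$, this map also has those properties near $\Pi$. On $\Pi$ we have $D\Psi\,e_n=(b,1)$ and $(D\Psi)^{-T}e_n=e_n$. Hence, after this second change, $e_n$ is an eigenvector of the matrix on $\Pi$. We extend the entries $a_{in}=a_{ni}$, $i<n$, oddly in $y$, and all other entries evenly. The extension is $C^{0,\al}$, because the odd entries vanish on $\Pi$. The even extension of the solution satisfies the corresponding variational inequality, or equation, in a full ball.
\end{proof}

\end{document}
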